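\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cbar}{\overline{\mathcal{C}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\g}{\mathfrak{g}}
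\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Art}{\mathsf{Art}}
\newcommand{\FMP}{\mathsf{FMP}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\indec}{\mathrm{indec}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the classification of operadic formal moduli problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Grignou and Roca i Lucio proved that, over any field, formal moduli problems over the cobar construction of a tempered cooperad are classified by algebras over the linear dual operad. We give a short proof of this theorem under the same hypotheses. It rests on three elementary computations with the bar construction, and on the fact that a formal moduli problem is a sifted colimit of corepresentable ones. It needs no homotopy theory of coalgebras or of complete algebras, no bar-cobar resolution, no biduality theorem and no hypercovering. We also recover their necessary and sufficient condition for the classification to hold.
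\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In characteristic zero, the infinitesimal deformations of an algebraic or geometric object are governed by a differential graded Lie algebra. This was first observed in examples, then put forward as a general principle by P.~Deligne and V.~Drinfeld. It became a theorem in the work of J.~Pridham and of J.~Lurie.

\begin{theorem*}[\cite{Pri10,Lur11}]
Over a field of characteristic zero, formal moduli problems and dg Lie algebras form equivalent $\infty$-categories.
\end{theorem*}

D.~Calaque, R.~Campos and J.~Nuiten extended this result to formal moduli problems parametrized by algebras over an operad, still in characteristic zero \cite{CCN22}. L.~Brantner and A.~Mathew treated arbitrary fields, where Lie algebras give way to partition Lie algebras, and their method also covers a class of operads \cite{BM19}. B.~Le Grignou and V.~Roca i Lucio then attached to every quasi-planar cooperad $\C$, over any field, a canonical adjunction between dg $\C^*$-algebras and formal moduli problems over $\Omega\C$-algebras \cite{LR23a}. Their main theorem says that it is an equivalence when $\C$ is \emph{tempered}, that is, when $\C(0)=0$ and the connectivity of $\C(n)$ tends to infinity with $n$. Our purpose is to give a simpler proof of that theorem. We first review the existing ones.

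\medskip

\textbf{The methods of Pridham and of Lurie.} Pridham combines a representability theorem with a chain of comparisons between model categories of pro-Artinian algebras and of functors on them; see the survey \cite{Pri25}. Lurie starts from a Koszul duality adjunction. He proves that Artinian algebras are equivalent to their double duals, and then resolves a formal moduli problem by a smooth hypercovering. The proofs in \cite{CCN22} and \cite{BM19} feed into this machinery.

\medskip

\textbf{The method of Le Grignou and Roca i Lucio.} To our knowledge, theirs is the only proof in the generality considered here. It passes through four homotopy theories: those of $\Omega\C$-algebras, of $\Omega\C$-coalgebras, of complete $\C$-algebras and of $\C^*$-algebras. The two middle ones, and the first two comparisons, come from the operadic calculus of \cite{LR23b}. Artinian algebras and coArtinian coalgebras are strictified by bar-cobar resolutions, and the last comparison uses spectral sequences. The outcome is an anti-equivalence between Artinian algebras and cellular $\C^*$-algebras, to which the presentation theorem of \cite{LG20} is applied.

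\medskip

\textbf{Explaining the method.} We keep only the two homotopy theories that occur in the statement, and one functor between them: the linear dual $\DD A=(\B A)^*$ of the bar construction. There are four steps.

\begin{enumerate}
\item A formal moduli problem is a sifted colimit of corepresentable ones, and the tangent spectrum commutes with this colimit. As a result, we never need to show that $\DD$ is fully faithful. Only maps into the one-dimensional algebras $S^n$ matter (Proposition~\ref{prop:criterion}).

\item Maps $A\to S^n$ are classified by the homology of $\DD A$. The reason is that the bar construction of a quasi-free $\Omega\C$-algebra is the cone of an injection, whose cokernel is the complex of indecomposables (Lemma~\ref{lem:bar}).

\item For certain finite-dimensional algebras $A$, which we call \emph{triangular}, the product $\DD A$ contains the corresponding direct sum $\dd A$ as a finite cell algebra. A cycle of $\dd A$ becomes a strict surjection onto $S^n$ after adding two basis vectors to $A$. This one formula strictifies Artinian algebras and turns their defining pullbacks into pushouts (Lemma~\ref{lem:cylinder}).

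\item If $\C$ is tempered, the inclusion $\eta_A\colon\dd A\to\DD A$ is a quasi-isomorphism, because the tails of the sum and of the product have homology in lower and lower degrees (Lemma~\ref{lem:tails}).
\end{enumerate}

\medskip

\textbf{General results.} The first three steps apply to every quasi-planar cooperad.

\begin{theoremintro}[Theorem~\ref{thm:general} and Proposition~\ref{prop:canonical}]
Let $\C$ be a quasi-planar conilpotent dg cooperad. If $\eta_A$ is a quasi-isomorphism for every triangular algebra $A$, then
\[
\Psi\colon\mathsf{dg}~\C^*\text{-}\mathsf{alg}~[\mathrm{Q.iso}^{-1}]\longrightarrow\FMP_{\Omega\C},\qquad \g\longmapsto\Map(\DD(-),\g),
\]
is an equivalence of $\infty$-categories. This hypothesis holds if and only if the canonical adjunction of \cite{LR23a} is an equivalence, and $\Psi$ is then one of its two functors.
\end{theoremintro}

The fourth step yields the main theorem of \cite{LR23a}. We put no finiteness or boundedness condition on the complexes $\C(n)$, and we do not assume that $\C(1)$ is one-dimensional.

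\begin{theoremintro}[Theorem~\ref{thm:main}]
Let $\C$ be a tempered $0$-reduced quasi-planar conilpotent dg cooperad over any field. Then $\Psi$ is an equivalence of $\infty$-categories, and so is the canonical adjunction.
\end{theoremintro}

Apart from textbook material, the proof that $\Psi$ is an equivalence quotes one result. This is the existence of the homotopy theory of algebras over an operad, with sifted colimits computed on underlying complexes (Theorem~\ref{thm:BCN}). It is an input of \cite{LR23a} too, and it holds whether or not the classification does. The constructions of \cite{LR23a} enter only in Section~\ref{sec:canonical}, in order to compare their adjunction with $\Psi$.

\medskip

\textbf{Origin of the ideas.} Proposition~\ref{prop:criterion} is a variant of Lurie's criterion \cite[Theorem 1.3.12]{Lur11}. Its proof shortens an argument of Le Grignou \cite{LG20}, who also tests a unit map against a colimit-preserving functor. His argument concerns a full subcategory of compact algebras, and so presupposes the full faithfulness that we avoid. Sifted colimits of corepresentable functors are used in deformation theory in \cite{Hen18,GR17} as well. That the bar construction computes derived indecomposables goes back to \cite{GJ94}. The functor $\DD$ and its polynomial part appear in \cite{CCN22}. The algebra $\widetilde A$ of Lemma~\ref{lem:cylinder} is an operadic form of the cone used by M.~Manetti to define obstruction maps \cite{Man02}. The insight that the theorem comes down to comparing a sum with a product is that of \cite{LR23a}. So are the connectivity estimate in Lemma~\ref{lem:tails} and the idea of filtering both by arity and by cells. What is new here is the direct route through these ideas.

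\subsection*{Conventions}
We work over a field $\kk$ of arbitrary characteristic, and differentials have degree $-1$. The complex $S^n$ is $\kk$ in degree $n$, and $D^{n+1}$ is its cone. We write $V^*$ for the graded linear dual, $\I$ for the unit $\Sy$-module, and $M\circ V=\bigoplus_n M(n)\otimes_{\Sy_n}V^{\otimes n}$.

We write $\Spc$ for the $\infty$-category of spaces. Inverting quasi-isomorphisms of dg modules gives the $\infty$-category $\Mod$, and inverting those of dg algebras over an operad $\Op$ gives $\Alg_\Op=\mathsf{dg}~\Op\text{-}\mathsf{alg}~[\mathrm{Q.iso}^{-1}]$. A morphism of dg algebras, as opposed to a map in $\Alg_\Op$, is called \emph{strict}.

\section{Formal moduli problems and their tangent spectra}

This section recalls the objects in the main theorem and reduces it to three conditions on a functor.

\subsection{First definitions}
Throughout, $\C=\I\oplus\Cbar$ is a quasi-planar conilpotent dg cooperad in the sense of \cite{LR23a,LR23b}. We use the following two parts of that definition.

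\begin{enumerate}
\item[(P1)] As a graded cooperad, $\C$ is the symmetrization $\C_\pl\otimes\Sy$ of a planar cooperad.
\item[(P2)] The cooperad $\C$ is the union of a continuous well-ordered chain of dg subcooperads $\I=\C^{(0)}\subseteq\C^{(1)}\subseteq\cdots$. Non-trivial decompositions of elements of $\C^{(i+1)}$ involve only elements of $\C^{(i)}$. Each dg $\Sy_n$-module $\C^{(i+1)}(n)/\C^{(i)}(n)$ has the form $M_i(n)\otimes\kk[\Sy_n]$ for a dg module $M_i(n)$.
\end{enumerate}

As a graded operad, the cobar construction $\Omega\C$ is free on $s^{-1}\Cbar$. By (P1), both $\Omega\C$ and the dual operad $\C^*$ satisfy the hypothesis of the next theorem.

\begin{theorem}[{\cite[Sections 1.1 and 4]{BCN25}}]\label{thm:BCN}
Let $\Op$ be a dg operad such that each $\Op(n)$ is degree-wise free over $\kk[\Sy_n]$. The model structure of dg modules transfers to a cofibrantly generated semi-model structure on dg $\Op$-algebras, with quasi-isomorphisms as weak equivalences and surjections as fibrations. Its localization $\Alg_\Op$ is the $\infty$-category of algebras over the monad $\Op\circ(-)$ on $\Mod$, and this monad preserves sifted colimits.
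\end{theorem}

Thus $\Alg_\Op$ is presentable, and the forgetful functor to $\Mod$ is conservative and preserves limits and sifted colimits. Cofibrations are generated by cell attachments, where \emph{attaching a cell} along a cycle $z$ means freely adjoining an element $y$ with $dy=z$. As usual, Quillen adjunctions can be derived, and a pushout of cofibrant objects along a cofibration remains a pushout after localization \cite[Section 7.5]{Cis19}.

We regard dg modules as trivial $\Omega\C$-algebras, through the augmentation $\Omega\C\to\I$.

\begin{definition}[Artinian algebras]
An \emph{elementary square} is a pullback square in $\Alg_{\Omega\C}$ of the form
\[
\begin{tikzcd}
A' \arrow[r] \arrow[d] & 0 \arrow[d] \\
A \arrow[r,"\varphi"] & S^n
\end{tikzcd}
\]
with $n\geq1$. We call $A'$ the \emph{fibre} of $\varphi$. The $\infty$-category $\Art$ of \emph{Artinian algebras} is the smallest full subcategory of $\Alg_{\Omega\C}$ that contains $0$, and that contains $A'$ whenever it contains $A$.
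\end{definition}

In \cite{LR23a} one starts from the algebras $S^n$, $n\geq0$, instead of $0$. The result is the same, since $S^n$ is the fibre of $0\simeq D^{n+1}\to S^{n+1}$ and $0$ is the fibre of the identity of $S^1$.

\begin{definition}[Formal moduli problems]
A functor $F\colon\Art\to\Spc$ is \emph{reduced} if $F(0)$ is contractible. It is a \emph{formal moduli problem} if, in addition, it sends elementary squares to pullbacks. These functors form the full subcategory $\FMP_{\Omega\C}$ of $\Fun(\Art,\Spc)$.
\end{definition}

For instance, the corepresentable functors $h_A=\Map(A,-)$ are formal moduli problems.

\begin{lemma}\label{lem:sifted}
Every formal moduli problem $F$ is a sifted colimit, in $\Fun(\Art,\Spc)$, of functors $h_A$ with $A$ Artinian.
\end{lemma}

\begin{proof}
Fix an Artinian algebra $R$. We claim that, for every Artinian $A$, the product $A\times R$ is Artinian and $F(A\times R)\simeq F(A)\times F(R)$. This is clear for $A=0$. It passes from $A$ to the fibre $A'$ of a map $A\to S^n$, because $A'\times R$ is the fibre of $A\times R\to A\to S^n$, and $F$ preserves both fibres.

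Hence $\Art$ has finite products and $F$ preserves them. The $\infty$-category $(\Art^\op)_{/F}$ of maps $h_A\to F$ therefore has finite coproducts, so it is sifted. Like any presheaf, $F$ is the colimit of the $h_A$ over this $\infty$-category \cite[Lemma 5.1.5.3]{Lur09}.
\end{proof}

\subsection{The tangent spectrum}
Let $F$ be a reduced functor. The zero maps $0\to S^n$ give base points to the spaces $F(S^n)$, and the exact sequences $S^n\to D^{n+1}\to S^{n+1}$ give pointed maps $F(S^n)\to\Omega F(S^{n+1})$.

\begin{definition}[Tangent spectrum]
The \emph{tangent spectrum} of a reduced functor $F$ is
\[
\T F=\colim_n\ \Sigma^{-n}\Sigma^\infty F(S^n).
\]
\end{definition}

\begin{lemma}\label{lem:tangent}
Reduced functors are closed under sifted colimits in $\Fun(\Art,\Spc)$, and $\T$ preserves these colimits. The restriction of $\T$ to $\FMP_{\Omega\C}$ is conservative.
\end{lemma}

\begin{proof}
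Sifted $\infty$-categories are weakly contractible. So a sifted colimit of contractible spaces is contractible, and sifted colimits of pointed spaces are computed in $\Spc$. This gives the first assertion.

If $F$ is a formal moduli problem, the maps $F(S^n)\to\Omega F(S^{n+1})$ are equivalences, so $F(S^n)\simeq\Omega^\infty\Sigma^n\T F$. A map of formal moduli problems inverted by $\T$ is thus an equivalence on each $S^n$. By induction along elementary squares, it is an equivalence on every Artinian algebra.
\end{proof}

\subsection{A recognition criterion}
Let $\mathsf L$ be a presentable $\infty$-category. Any functor $\DD\colon\Art^\op\to\mathsf L$ extends to a colimit-preserving functor $\Phi\colon\Fun(\Art,\Spc)\to\mathsf L$ with $\Phi h_A=\DD A$ \cite[Theorem 5.1.5.6]{Lur09}. Its right adjoint is $\Psi\g=\Map(\DD(-),\g)$.

\begin{proposition}\label{prop:criterion}
Assume that:
\begin{enumerate}
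\item[(a)] $\DD0$ is initial and $\DD$ sends elementary squares to pushouts;
\item[(b)] $\T\Psi$ is conservative and preserves sifted colimits;
\item[(c)] $\Map(A,S^n)\to\Map(\DD S^n,\DD A)$ is an equivalence for all Artinian $A$ and all $n\geq0$.
\end{enumerate}
Then $\Phi$ and $\Psi$ restrict to inverse equivalences between $\FMP_{\Omega\C}$ and $\mathsf L$.
\end{proposition}

\begin{proof}
By (a), $\Psi$ takes values in $\FMP_{\Omega\C}$. Consider the class of reduced functors $F$ whose unit $F\to\Psi\Phi F$ is inverted by $\T$. By (c), it contains every $h_A$. It is closed under sifted colimits, because $\T$, $\Phi$ and $\T\Psi$ preserve them. By Lemma~\ref{lem:sifted}, it contains every formal moduli problem.

If $F$ is a formal moduli problem, so is $\Psi\Phi F$, and the unit is then an equivalence by Lemma~\ref{lem:tangent}. The triangle identity shows that $\Psi$ inverts the counit. Since $\Psi$ is conservative by (b), the counit is an equivalence.
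\end{proof}

\section{The linear dual of the bar construction}

We now define the functor to which the criterion will be applied, and compute maps into $S^n$.

\subsection{The bar construction}\label{sec:bar}
We recall the standard formulas; see \cite{GJ94,LV12}, and \cite{Fre09} for arbitrary ground rings. Let $A$ be a graded module and let $\mu\colon\C\circ A\to A$ be a linear map of degree $-1$. Consider the endomorphism
\[
d=d_\C+d_\mu\qquad\text{of}\qquad\C\circ A=A\oplus(\Cbar\circ A).
\]
Here $d_\C$ is induced by the differential of $\C$. To compute $d_\mu(c\otimes a_1\otimes\cdots\otimes a_n)$, one decomposes $c$ into a tree with two vertices in all possible ways, including the trivial ones, and applies $\mu$ to the upper vertex and its inputs. If $\pr\colon\C\circ A\to A$ is the projection, then $\pr\,d=\mu$.

By the definition of $\Omega\C$, a dg $\Omega\C$-algebra is the same thing as a pair $(A,\mu)$ such that
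\[
\mu\,d=0.
\]
The restriction of $\mu$ to $A$ is the differential, and its restriction to $\Cbar\circ A$ is the action of the generators of $\Omega\C$. In this case $d^2=0$, and $\B A=(\C\circ A,d)$ is a dg $\C$-coalgebra, the \emph{bar construction} of $A$. Its linear dual
\[
\DD A=(\B A)^*
\]
is a dg $\C^*$-algebra, with differential $\xi\mapsto\pm\,\xi d$. Invariants and coinvariants need not be distinguished here, since the symmetric groups act freely: by (P1), we have $\C\circ A=\bigoplus_n\C_\pl(n)\otimes A^{\otimes n}$. We embed $A^*$ in $\DD A$, as a graded module, by composing linear forms with $\pr$.

\subsection{Maps into trivial algebras}

\begin{lemma}\label{lem:bar}
The functor $\DD$ preserves quasi-isomorphisms, and so induces $\DD\colon\Alg_{\Omega\C}^\op\to\Alg_{\C^*}$. For every $\Omega\C$-algebra $A$ and every $n$, the map
\[
\chi\colon\Map(A,S^n)\longrightarrow\Map_\Mod(S^{-n},\DD A),
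\]
which sends $\varphi$ to the restriction of $\DD\varphi$ to $(S^n)^*\subseteq\DD S^n$, is an equivalence.
\end{lemma}

\begin{proof}
By (P2), the $\C^{(i)}\circ A$ form a continuous exhaustive filtration of $\B A$ by subcomplexes. It starts with $A$, and its layers are the tensor products of complexes $\bigoplus_n M_i(n)\otimes A^{\otimes n}$. These preserve quasi-isomorphisms in $A$. By transfinite induction so does $\B$, and hence so does $\DD$.

Let $N=\mu(\Cbar\circ A)$ be the subcomplex of decomposable elements, and let $\indec A=A/N$. The projection $\pr$ induces a natural surjection of complexes
\[
p\colon\B A\longrightarrow\indec A,\qquad\ker p=N\oplus(\Cbar\circ A).
\]
Suppose that $A$ is free on $V$ as a graded algebra. Since $\Omega\C$ is a free graded operad, removing the root vertex of a tree gives $A=V\oplus(s^{-1}\Cbar\circ A)$. In other words, $\mu\colon\Cbar\circ A\to N$ is bijective. But this map is the off-diagonal component of the differential of $\ker p$. So $\ker p$ is the cone of an isomorphism, and $p$ is a quasi-isomorphism. By passing to retracts, the same holds for every cofibrant $A$.

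If $A^c\to A$ is a functorial cofibrant replacement, we obtain natural quasi-isomorphisms $\B A\leftarrow\B A^c\to\indec A^c$. Thus $\B$ is the left derived functor of $\indec$, which is the left Quillen adjoint of the trivial algebra functor. By naturality of $p$, the derived counit at $S^n$ is $p\colon\B S^n\to S^n$. Therefore $\varphi\mapsto p\circ\B\varphi$ is an equivalence from $\Map(A,S^n)$ to $\Map_\Mod(\B A,S^n)$. Transposition identifies the latter space with $\Map_\Mod(S^{-n},\DD A)$, and the composite is $\chi$.
\end{proof}

In particular, $\chi$ gives a natural bijection $\pi_0\Map(A,S^n)\cong\Hm_{-n}(\DD A)$. A strict morphism $A\to S^n$ is an element of $A^*\subseteq\DD A$, and $\chi$ sends it to its own homology class.

\section{Triangular algebras and formal moduli problems}

In this section we check the conditions of Proposition~\ref{prop:criterion}, assuming that certain direct sums are quasi-isomorphic to the corresponding products.

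\subsection{Triangular algebras}

\begin{definition}[Triangular algebra]
A dg $\Omega\C$-algebra $(A,\mu)$ is \emph{triangular} if it has a finite basis of homogeneous elements $a$ of degrees $\geq0$, with integer \emph{weights} $w(a)\geq1$, satisfying the following condition. For all $c\in\C(n)$ and all basis elements $a_1,\dots,a_n$, the element $\mu(c\otimes a_1\otimes\cdots\otimes a_n)$ is a linear combination of basis elements of weight $>w(a_1)+\cdots+w(a_n)$.
\end{definition}

Let $A$ be triangular. Give $c\otimes a_1\otimes\cdots\otimes a_n$ the \emph{arity} $n$ and the weight $\sum_iw(a_i)$, and let $L_{n,w}\subseteq\C\circ A$ be the summand of arity $n$ and weight $w$. Only finitely many weights occur in each arity, and only finitely many arities in each weight. The map $d_\C$ preserves each $L_{n,w}$, while $d_\mu$ strictly raises the weight. We consider the inclusion
\[
\eta_A\colon\quad\dd A=\bigoplus_{n,w}L_{n,w}^*\ \longrightarrow\ \prod_{n,w}L_{n,w}^*=\DD A.
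\]
Its source consists of the linear forms that vanish in large arities. It is therefore natural with respect to all strict morphisms between triangular algebras.

\begin{lemma}\label{lem:cells}
The subspace $\dd A$ is a dg subalgebra of $\DD A$, and it is free on $A^*$ as a graded algebra. It is built from the initial algebra by attaching the elements of the dual basis as cells, in any order of non-decreasing weight. In particular, it is cofibrant.
\end{lemma}

\begin{proof}
Since $A$ is finite-dimensional, $\dd A=\bigoplus_n\C_\pl(n)^*\otimes(A^*)^{\otimes n}$ is the free graded algebra $\C^*\circ A^*$. The transpose of $d_\mu$ strictly lowers the weight, so $\dd A$ is a subcomplex. The differential of a dual basis element $a^*$ is $\pm\,a^*\mu$. This form is supported in weights $<w(a)$, so it involves only generators of weight $<w(a)$.
\end{proof}

For example, let $V$ be a finite-dimensional complex in degrees $\geq0$. Choosing weights that decrease strictly with the degree shows that the trivial algebra $V$ is triangular. Here $\dd V$ is the free dg algebra on the complex $V^*$.

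\begin{lemma}\label{lem:cylinder}
Let $A$ be triangular, let $n\geq1$, and let $z\in\dd A$ be a cycle of degree $-n$. There is a diagram of triangular algebras and strict morphisms
\[
\begin{tikzcd}
& A_z \arrow[r] \arrow[d] & 0 \arrow[d] \\
A & \widetilde A \arrow[l,"\pi"'] \arrow[r,"x"] & S^n
\end{tikzcd}
\]
with the following properties.
\begin{enumerate}
\item The map $\pi$ is a quasi-isomorphism, and $\chi(x\pi^{-1})=[z]$ in $\Hm_{-n}(\DD A)$.
\item The square is elementary, and its image under $\dd$ is a pushout in $\Alg_{\C^*}$.
\item The algebra $\dd A_z$ is obtained from $\dd A$ by attaching a cell along $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\widetilde A=A\oplus\kk e\oplus\kk f$, with $e$ in degree $n$ and $f$ in degree $n-1$. Let $\pi$ denote the projection onto $A$, and also the induced map $\C\circ\widetilde A\to\C\circ A$. Let $x$ and $y$ be the coordinates along $e$ and $f$, viewed also as linear forms on $\C\circ\widetilde A$. For $b\in\C\circ\widetilde A$, set
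\[
\widetilde\mu(b)=\mu(\pi b)+\bigl(x(b)-z(\pi b)\bigr)f.
\]
The associated endomorphism $\widetilde d$ of $\C\circ\widetilde A$ satisfies
\begin{equation}\label{eq:cylinder}
\pi\widetilde d=d\pi,\qquad x\widetilde d=0,\qquad y\widetilde d=x-z\pi.
\end{equation}
Since $\mu d=0$ and $zd=0$, the first two identities give $\widetilde\mu\,\widetilde d=0$. So $\widetilde A$ is a dg $\Omega\C$-algebra, and $\pi$ and $x$ are strict morphisms. Let $A_z=\ker x=A\oplus\kk f$. Give $e$ the weight $1$, and give $f$ a weight larger than $1$ and than the finitely many weights in which $z$ is non-zero. Then $\widetilde A$ and $A_z$ are triangular.

(1) The kernel of $\pi$ is spanned by $e$ and by its differential $f$, so it is acyclic. By \eqref{eq:cylinder}, we have $\chi(x)=[x]=[z\pi]$. The naturality of $\chi$ gives $\chi(x\pi^{-1})=[z]$.

(2) The sequence $0\to A_z\to\widetilde A\to S^n\to0$ is exact. So the square is a pullback in $\Mod$, and hence in $\Alg_{\Omega\C}$. On underlying graded algebras, its image under $\dd$ is
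\[
\begin{tikzcd}[column sep=large]
\C^*\circ\kk x \arrow[r,"x\mapsto0"] \arrow[d] & \C^*\circ0 \arrow[d] \\
\C^*\circ(A^*\oplus\kk x\oplus\kk y) \arrow[r,"x\mapsto0"] & \C^*\circ(A^*\oplus\kk y).
\end{tikzcd}
\]
This is a pushout of graded algebras, and hence of dg algebras. By Lemma~\ref{lem:cells}, its vertices are cofibrant. The left vertical map is a cofibration, since $x$ has weight $1$ and can be attached first. So the square is a pushout in $\Alg_{\C^*}$.

(3) The algebra $\dd A_z$ has one more generator than $\dd A$, namely $y$. Its differential is $\pm z$ by \eqref{eq:cylinder}.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{thm:general}
Suppose that $\eta_A$ is a quasi-isomorphism for every triangular algebra $A$. Then
\[
\Psi\colon\Alg_{\C^*}\longrightarrow\FMP_{\Omega\C},\qquad\g\longmapsto\Map(\DD(-),\g),
\]
is an equivalence of $\infty$-categories. Its inverse $\Phi$ sends $h_A$ to $\DD A$, and $\T\Psi\g$ is the spectrum underlying the complex $\g$.
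\end{theorem}

\begin{proof}
We check the conditions of Proposition~\ref{prop:criterion}.

(a) The algebra $\DD0=\C^*\circ0$ is initial. Let $A$ be triangular, and let $\varphi\colon A\to S^n$ be a map in $\Alg_{\Omega\C}$ with $n\geq1$. By hypothesis, $\chi(\varphi)$ is represented by a cycle $z$ of $\dd A$. By Lemmas~\ref{lem:bar} and~\ref{lem:cylinder}, we have $\varphi\simeq x\pi^{-1}$. The elementary square of $\varphi$ is therefore equivalent to the square of Lemma~\ref{lem:cylinder}. On that square $\eta$ identifies $\DD$ with $\dd$, so $\DD$ sends it to a pushout. Moreover, the fibre of $\varphi$ is equivalent to the triangular algebra $A_z$. By induction from $0$, every Artinian algebra is equivalent to a triangular one. So we have treated all the elementary squares in $\Art$.

(b) Let $V$ be a finite-dimensional complex in degrees $\geq0$. By hypothesis, $\eta_V$ exhibits $\DD V$ as the free algebra on $V^*$. Restriction to $V^*$ is thus an equivalence
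\begin{equation}\label{eq:free}
\Map(\DD V,\g)\simeq\Map_\Mod(V^*,\g),
\end{equation}
natural in $V$ and in $\g$. Applied to the sequences $S^n\to D^{n+1}\to S^{n+1}$, it identifies $\T\Psi\g$ with the spectrum $\{\Map_\Mod(S^{-n},\g)\}_n$ underlying the complex $\g$. The underlying spectrum functor on $\Mod$ is conservative and preserves colimits. So (b) follows from Theorem~\ref{thm:BCN}.

(c) The map $\Map(A,S^n)\to\Map(\DD S^n,\DD A)$, followed by the equivalence \eqref{eq:free}, is the equivalence $\chi$ of Lemma~\ref{lem:bar}.
\end{proof}

\subsection{The canonical adjunction}\label{sec:canonical}
We now compare $\Psi$ with the adjunction of \cite{LR23a}. A reader who only wants the equivalence of $\infty$-categories can go directly to Section~\ref{sec:tempered}.

A $\C^*$-algebra is \emph{cellular} if, up to equivalence, it is built from the initial algebra by attaching finitely many cells of degrees $\leq0$. By Lemma~\ref{lem:cells} and Lemma~\ref{lem:cylinder}(3), the cellular algebras are exactly those equivalent to some $\dd A$ with $A$ triangular.

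The canonical adjunction is defined in \cite[Section 3.2]{LR23a} from two Quillen adjunctions. The first, $\Ab\dashv\Res$, goes from dg $\C^*$-algebras to complete dg $\C$-algebras, which are all fibrant. The second, $\widehat\Omega\dashv\widehat\B$, is a Quillen equivalence from dg $\Omega\C$-coalgebras, which are all cofibrant, to complete dg $\C$-algebras. The weak equivalences of coalgebras are the quasi-isomorphisms. Put
\[
K\g=\bigl(\widehat\B\,\mathbb L\Ab\,\g\bigr)^*.
\]
By construction, the left adjoint $\Psi^\can\colon\Alg_{\C^*}\to\FMP_{\Omega\C}$ of the canonical adjunction restricts to $\g\mapsto h_{K\g}$ on cellular algebras.

For a coalgebra $W$, one has $\widehat\Omega W=\prod_n\mathrm{Hom}_{\Sy_n}(\C(n),W^{\otimes n})$, with the structure obtained by transposing the formulas of Section~\ref{sec:bar}. Evaluation therefore gives a natural strict morphism $\theta_W\colon\Res\,\widehat\Omega W\to\DD(W^*)$. It is an isomorphism when $W$ is finite-dimensional.

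\begin{proposition}\label{prop:canonical}
The following conditions are equivalent, and they imply that $\Psi^\can\simeq\Psi$.
\begin{enumerate}
\item The functor $\Psi^\can$ is an equivalence.
\item The functor $\mathbb L\Ab$ is fully faithful on cellular algebras.
\item The map $\eta_A$ is a quasi-isomorphism for every triangular algebra $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ be triangular and let $\Lambda$ be a complete dg $\C$-algebra. Strict morphisms $\dd A\to\Res\,\Lambda$ and $\widehat\Omega A^*\to\Lambda$ are given by the same data: graded maps $A^*\to\Lambda$ compatible with the differentials of the generators. Hence $\Ab\,\dd A=\widehat\Omega A^*$, and $\theta_{A^*}$ identifies the derived unit at $\dd A$ with $\eta_A$. So (2) says that $\Map(\g,\eta_A)$ is an equivalence for all cellular $\g$ and all triangular $A$. This is equivalent to (3), because the free algebras $\dd S^n$, $n\geq0$, detect quasi-isomorphisms.

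For $\g$ cofibrant, put $W=\widehat\B\,\Ab\,\g$. The unit of the first adjunction, the counit of the second and $\theta_W$ form a zigzag
\[
\g\longrightarrow\Res\,\Ab\,\g\xleftarrow{\ \sim\ }\Res\,\widehat\Omega W\longrightarrow\DD(W^*).
\]
It defines a natural map $u_\g\colon\g\to\DD K\g$ in $\Alg_{\C^*}$. When $\g=\dd A$, the unit $j\colon A^*\to W$ is a quasi-isomorphism, and $\Res\,\widehat\Omega j$ is a section of the middle arrow. By naturality of $\theta$, the equivalence $j^*\colon K\dd A\to A$ then identifies $u_{\dd A}$ with $\eta_A$.

Assume (1). Then $K$ is fully faithful on cellular algebras. For $\g$ cellular and $n\geq0$, both maps in
\[
\Map(\dd S^n,\g)\xrightarrow{\ K\ }\Map(K\g,S^n)\xrightarrow{\ \chi\ }\Map(\dd S^n,\DD K\g)
\]
are therefore equivalences. By naturality of $u$, their composite is composition with $u_\g$. So $u_\g$ is an equivalence, which gives (3).

Assume (3), and let $\Phi$ be the inverse of $\Psi$ given by Theorem~\ref{thm:general}. Then $u$ is a natural equivalence $\g\simeq\DD K\g=\Phi\Psi^\can\g$ for cellular $\g$. So $\Psi\simeq\Psi^\can$ on cellular algebras, which include the algebras $\Phi h_A=\DD A$ for $A$ Artinian. The colimit-preserving functors $\Psi\Phi$ and $\Psi^\can\Phi$, from $\Fun(\Art,\Spc)$ to $\FMP_{\Omega\C}$, thus agree on corepresentable functors. They are therefore equivalent. Composing with $\Psi$ gives $\Psi\simeq\Psi^\can$, and (1) follows.
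\end{proof}

\section{Tempered cooperads}\label{sec:tempered}

It remains to compare $\dd A$ with $\DD A$. This is the only step that uses the hypotheses below.

\begin{definition}[Tempered cooperad, \cite{LR23a}]
The cooperad $\C$ is \emph{$0$-reduced} if $\C(0)=0$. Such a cooperad is \emph{tempered} if, for each $\kappa\geq0$, all but finitely many of the complexes $\C(n)$ have no homology in degrees $\leq\kappa$.
\end{definition}

\begin{lemma}\label{lem:tails}
If $\C$ is $0$-reduced and tempered, then $\eta_A$ is a quasi-isomorphism for every triangular algebra $A$.
\end{lemma}

\begin{proof}
We use the following fact twice. If a complex is the union of subcomplexes $0=X_0\subseteq X_1\subseteq\cdots$, and all the layers $X_{i+1}/X_i$ have $\Hm_j=0$, then the complex has $\Hm_j=0$.

Fix $\kappa\geq0$, and choose $m$ such that $\C(n)$ has no homology in degrees $\leq\kappa$ for $n\geq m$. With the differential $d_\C$, the complex $L_{n,w}$ is the tensor product over $\kk[\Sy_n]$ of $\C(n)$ with a graded module in degrees $\geq0$. This is a derived tensor product, since $\C(n)$ is projectively cofibrant by (P2). Hence $L_{n,w}$ has no homology in degrees $\leq\kappa$ for $n\geq m$.

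As $\C(0)=0$, the differential of $\B A$ does not raise the arity. So the elements of arity $<m$ form a subcomplex $\B_{<m}A$, and we get a morphism of short exact sequences
\[
\begin{tikzcd}
0 \arrow[r] & \dd_{\geq m}A \arrow[r] \arrow[d] & \dd A \arrow[r] \arrow[d,"\eta_A"] & (\B_{<m}A)^* \arrow[r] \arrow[d,equal] & 0 \\
0 \arrow[r] & (\B A/\B_{<m}A)^* \arrow[r] & \DD A \arrow[r] & (\B_{<m}A)^* \arrow[r] & 0,
\end{tikzcd}
\]
where $\dd_{\geq m}A$ is the sum of the $L_{n,w}^*$ with $n\geq m$.

Filter $\dd_{\geq m}A$ by increasing weight. The layers are finite sums of complexes $L_{n,w}^*$ with $n\geq m$. Filter $\B A/\B_{<m}A$ by increasing arity and, within each arity, by decreasing weight. The layers are the complexes $L_{n,w}$ with $n\geq m$. It follows that neither kernel in the diagram has homology in degrees $\geq-\kappa$. So $\eta_A$ is an isomorphism on homology in degrees $>-\kappa$, and $\kappa$ was arbitrary.
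\end{proof}

\begin{remark}
The arity filtration alone would not suffice for $\dd_{\geq m}A$, where it is decreasing and not complete. For instance, the complex $\kk[t]\xrightarrow{1-t}\kk[t]$ has acyclic layers for the $t$-adic filtration, yet it is not acyclic. The weight filtration is increasing, so no question of convergence arises.
\end{remark}

\begin{theorem}\label{thm:main}
Let $\C$ be a tempered $0$-reduced quasi-planar conilpotent dg cooperad over any field. Then
\[
\Psi\colon\mathsf{dg}~\C^*\text{-}\mathsf{alg}~[\mathrm{Q.iso}^{-1}]\longrightarrow\FMP_{\Omega\C},\qquad\g\longmapsto\Map(\DD(-),\g),
\]
is an equivalence of $\infty$-categories. It agrees with the left adjoint in the canonical adjunction of \cite{LR23a}, which is therefore an equivalence.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:tails} and Theorem~\ref{thm:general}. The second follows from Proposition~\ref{prop:canonical}.
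\end{proof}

\section{Examples}

\subsection{Associative algebras}
Let $\C$ be the Koszul dual cooperad of the non-unital associative operad, so that $\C_\pl(n)$ is $\kk$ in degree $n-1$ for $n\geq1$. It is tempered. The $\Omega\C$-algebras are the $\mathcal A_\infty$-algebras, and the $\C^*$-algebras are the shifted non-unital associative algebras. Theorem~\ref{thm:main} gives Lurie's classification of associative formal moduli problems \cite[Section 3]{Lur11}.

Lemma~\ref{lem:cylinder} is easy to see here. Take $A=S^0=\kk a$, so that $\dd A$ is free on one generator $t$, and take $z=t^r$ with $r\geq2$. Then $A_z$ has the basis $a,f$, and its only non-zero operation is $m_r(a,\dots,a)=\pm f$.

If instead $\C$ is the coassociative cooperad placed in degree $0$, then $\eta_{S^0}$ is the inclusion $t\,\kk[t]\subset t\,\kk[[t]]$ with zero differentials. By Proposition~\ref{prop:canonical}, the canonical adjunction is not an equivalence in this case.

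\subsection{Lie algebras and partition Lie algebras}
Let $\C$ be the operadic bar construction of the non-unital Barratt--Eccles operad, so that $\Omega\C$ is a non-unital $\mathbb E_\infty$-operad. This cooperad is quasi-planar \cite[Section 2]{LR23b}. The homology of $\C(n)$ is concentrated in degree $n-1$ \cite{Fre04}, so $\C$ is tempered. By \cite[Section 4]{BCN25}, dg $\C^*$-algebras model spectral partition Lie algebras. Theorem~\ref{thm:main} thus gives the classification of spectral formal moduli problems over a field, due to Brantner and Mathew \cite{BM19}. In characteristic zero, $\C^*$ is quasi-isomorphic to the shifted Lie operad, and we obtain the theorem of Pridham and Lurie.

\end{document}
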